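\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\k}{\mathbf{k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Automorphisms of the affine $3$-space of degree at most $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic zero, every wild automorphism of $\A^3$ of degree $\le 8$ belongs to one explicit family, up to composition with tame automorphisms at the source and target. This family contains the Nagata automorphism and its members fix a variable. In particular, all automorphisms of degree $\le 8$ are stably tame. The bound is optimal: we give an automorphism of degree $9$ for which no such composition fixes a variable.
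\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The results}
Let $\k$ be an algebraically closed field of characteristic zero. We write an automorphism of $\A^3$ as a triple $f=(f_1,f_2,f_3)$ of elements of $\k[x,y,z]$, and its \emph{degree} is $\max_i\deg(f_i)$. A \emph{variable} is a component of an automorphism. An automorphism is \emph{tame} if it is a composition of affine and triangular automorphisms, and \emph{wild} otherwise. There are no wild automorphisms of the plane \cite{Ju}. In dimension $3$, Shestakov and Umirbaev \cite{SU} proved that the Nagata automorphism
\[
 \nu=(x+2y\Phi+z\Phi^2,\ y+z\Phi,\ z),\qquad \Phi=xz-y^2,
\]
which has degree $5$, is wild. Kuroda \cite{Kuroda} recently extended this to characteristic $\ge7$.

Blanc and van Santen \cite[Theorem~1]{BvS} showed, in every characteristic, that an automorphism of degree $\le3$ is triangular or of the form
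\[
 (x+yz+za(x,z),\ y+a(x,z)+r(z),\ z),
\]
up to affine automorphisms at the source and target. So it can be made to fix a variable, and it is tame. With affine changes only, the first conclusion fails in degree $4$, as $(x+y^2,\,y+z^2,\,z+(x+y^2)^2)$ shows. The second fails in degree $5$. To go further, we call $f$ and $g$ \emph{tamely equivalent} if $f=\sigma\circ g\circ\tau$ with $\sigma,\tau$ tame. Our main result is the following.

\begin{theorem}\label{thm:main}
Every automorphism of $\A^3$ of degree $\le8$ is tame or tamely equivalent to an automorphism of the form
\begin{equation}\label{eq:family}\tag{$\ast$}
 \left(\frac{y-c_1u-c_2u^2}{a},\ u,\ z\right),\qquad u=ax+b,
\end{equation}
where $a,c_1,c_2\in\k[z]$ and $b\in\k[y,z]$ satisfy $a\ne0$ and $c_1b+c_2b^2\equiv y \pmod a$.
\end{theorem}

The choice $(a,c_1,c_2,b)=(z^2,1,z,y-y^2z)$ gives $\nu$, up to the sign of the first component. Automorphisms of this kind are studied in \cite{Ru,EV}. The proof also shows that the wild case does not occur in degree $\le4$.

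The number $8$ cannot be increased, even if \eqref{eq:family} is replaced by the group of all automorphisms that fix $z$.

\begin{theorem}\label{thm:sharp}
Let $\iota=(z,y,x)$. The automorphism $\nu\circ\iota\circ\nu$ has degree $9$ and is not tamely equivalent to any automorphism of the form $(f_1,f_2,z)$.
\end{theorem}

The wildness of this automorphism is due to Kara\'s and Zygad\l o \cite{KZ}.

Theorem~\ref{thm:main} implies that all automorphisms of degree $\le8$ are stably tame (Corollary~\ref{cor:stable}). It also holds in all sufficiently large characteristics (Corollary~\ref{cor:charp}). In contrast with \cite{BvS}, we do not cover small characteristics (see Remark~\ref{rem:char2}). We also do not decide which members of \eqref{eq:family} are tamely equivalent to each other, or to an automorphism of degree $\le8$.

\subsection{Outline of the article}
The method of \cite{BvS} starts from a list of the cubic surfaces isomorphic to $\A^2$; for quartic surfaces, see the recent work of Kurz \cite{Kurz}. We use no such list, and study instead the leading forms of $f$ for varying weights. These are annihilated by locally nilpotent derivations, a fact exploited by Hadas and Makar-Limanov \cite{HML}.

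In Section~\ref{sec:forms} we prove that the leading form of a variable vanishes on the divisors along which such a derivation degenerates (Proposition~\ref{prop:div}). The proof adapts a classical idea from singularity theory: vanishing cycles persist in nearby fibres. We then describe the derivations that can occur in degree $\le8$.

In Section~\ref{sec:source} we minimise the weighted degree of $f$ over all weights and all tame coordinate systems at the source. The space of these degree functions was studied by Lamy and Przytycki \cite{LP}. The outcome is a standard position, in which $f$ has degree $\le3$ in $x$.

In Section~\ref{sec:target} we reduce $f$ at the target and prove Theorem~\ref{thm:main}. Here we use the degree estimates of Shestakov and Umirbaev, in the ``parachute'' form of Bonnet and V\'en\'ereau \cite{BV}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:nine}.

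\subsection{Conventions}
A decomposition into automorphisms of prescribed shapes and degrees is a solution of a finite system of polynomial equations. By the Lefschetz principle, it is thus enough to prove both theorems for $\k=\C$. We put $B=\C[x,y,z]$.

A \emph{weight} is a vector $w=(w_x,w_y,w_z)\in\Q^3$, and $|w|=w_x+w_y+w_z$. For $g\in B\setminus\{0\}$, we denote by $\deg_w g$ its weighted degree and by $g^w$ its \emph{leading form}, the homogeneous part of highest degree. Thus $g^{w+\varepsilon v}=(g^w)^v$ for small $\varepsilon>0$. For an automorphism $f$, we put $\deg_wf=\max_i\deg_wf_i$ and $V_f=\C f_1+\C f_2+\C f_3$. All non-zero elements of $V_f$ are variables. We often omit non-zero scalar factors.

We write $w\ge0$ if $w$ is non-zero with non-negative entries, and $w>0$ if all entries are positive. For $w\ge0$, a \emph{homogeneous change of coordinates} is an automorphism with homogeneous components. Their degrees are the entries of $w$ up to order. Such an automorphism is block triangular, with diagonal blocks in $\mathrm{GL}_r(\C)$, $\mathrm{GL}_2(\C[z])$, $\mathrm{Aut}(\A^1)$ or $\mathrm{Aut}(\A^2)$, so it is tame. Every homogeneous variable of positive degree is a component of such a change when $w$ has at most one zero entry. Indeed, its differential vanishes nowhere, so up to a permutation it is $x+p(y,z)$, or $\alpha(z)x+\beta(z)y$ with $\alpha,\beta$ coprime and $w_z=0$.

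\section{Leading forms of variables}\label{sec:forms}

\subsection{Kernels of locally nilpotent derivations}
By a \emph{kernel} we mean the kernel $A$ of a non-zero locally nilpotent derivation of $B$. We use the following facts; a general reference is \cite{Fr}.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item\label{K1} $A$ is factorially closed and algebraically closed in $B$, and is a polynomial ring in two variables \cite{Mi85}. In particular, two algebraically independent polynomials lie in at most one kernel. Moreover, $A=\ker\Delta$ for a locally nilpotent derivation $\Delta$, unique up to a scalar, whose image lies in no proper principal ideal.
\item\label{K2} The ideal $\Delta(B)\cap A$ of $A$ is principal \cite{DK}. We denote a generator by $\pi_A$. If $\Delta(s)=\pi_A$, then $B[\pi_A^{-1}]=A[\pi_A^{-1}][s]$.
\item\label{K3} Over a field $K$ of characteristic zero, the kernel of a non-zero locally nilpotent derivation of $K[x,y]$ is generated by a variable \cite{Re}. If $z\in A$, then $A=\C[z,Q]$ for a variable $Q$ of $\C(z)[x,y]$, and $\pi_A\in\C[z]$.
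\item\label{K4} For each weight $w$, the leading forms of all elements of $A$ lie in one \emph{homogeneous kernel}, that is, the kernel of a homogeneous derivation: take the part of highest degree of $\Delta$. The same construction applies to any degree function $B\setminus\{0\}\to\N$ whose graded ring is finitely generated.
\end{enumerate}
If $A$ is homogeneous, then so are $\Delta$, $\pi_A$ and the prime factors of $\pi_A$.

\begin{lemma}\label{lem:binomial}
Let $M_1,M_2$ be distinct non-constant monomials in which no exponent equals $1$, and let $\lambda\in\C^*$. A kernel that contains $M_1-\lambda M_2$ contains $M_1$ and $M_2$.
\end{lemma}
\begin{proof}
This is a case of the Mason--Stothers argument. On a general orbit of the associated additive group action, $M_1$ and $\lambda M_2$ become polynomials in one variable that differ by a non-zero constant. Suppose that their degree $N$ is positive. They have no common root and no simple root. So their common derivative has at least $N/2+N/2$ roots counted with multiplicity, which is impossible.
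\end{proof}

If $w>0$, a homogeneous prime of $\C[y,z]$ is a variable or is $y^i-\lambda z^j$ with coprime $i,j\ge2$. In the second case its degree exceeds $w_y+w_z$, and a kernel containing it contains $y$ and $z$.

\subsection{A topological obstruction}

\begin{proposition}\label{prop:div}
Let $w\ge0$, let $g$ be a variable with $\deg_wg>0$, and let $A$ be a homogeneous kernel containing $g^w$. Then every prime factor of $\pi_A$ divides $g^w$.
\end{proposition}
\begin{proof}
We may assume $w\in\N^3$, so that $\C^*$ acts on $\A^3$ and on $\Spec A\simeq\A^2$. Put $h=g^w$ and $d=\deg_wg$, and let $\rho\colon\A^3\to\Spec A$ be the quotient map. Suppose that a prime factor $u$ of $\pi_A=\Delta(s)$ does not divide $h$.

We first find a reducible fibre of $\rho$. The derivation $\Delta$ induces a non-zero locally nilpotent derivation of the domain $B/uB$. Its kernel has transcendence degree one and contains $A/uA$ and the class of $s$. So this class is algebraic over $A/uA$. It does not lie in $\Frac(A/uA)$: an equality $ps-q=us'$ with $p,q\in A$ and $u\nmid p$ would give $\Delta(s')=p\pi_A/u\in A\setminus\pi_AA$. Hence the general fibre of $\rho$ over the curve $\{u=0\}$ is a reducible curve. As $\{u=0\}$ is $\C^*$-invariant and $h$ is a non-zero function of positive weight on it, there is such a fibre over a point $\gamma$ with $h(\gamma)=1$.

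By Euler's formula, the equation $h=1$ defines a smooth curve in $\Spec A$ and a smooth surface in $\A^3$. Let $\Gamma$ be the component of the curve through $\gamma$. Primes of $A$ are prime in $B$, so $S=\rho^{-1}(\Gamma)$ is a smooth irreducible affine surface. The curve $\Gamma$ is not $\C^*$-invariant, so it is not contained in $\{\pi_A=0\}$. Thus the general fibre of $S\to\Gamma$ is $\A^1$.

Complete $S\to\Gamma$ to a $\mathbb{P}^1$-fibration on a smooth projective surface $\overline S$. The boundary $\overline S\setminus S$ consists of one section and of components of fibres. If the fibre over $\gamma$ has $r$ components, then at most $r-2$ of them lie in the boundary. So some non-zero divisor $E$ supported on this fibre is orthogonal to all boundary components. Being orthogonal to the section, $E$ is not proportional to the fibre, and $E^2<0$ by Zariski's lemma. The class of $E$ restricts to zero on the boundary, so it comes from $H^2_c(S,\Q)$. The cup product on $H^2_c(\Omega,\Q)$ is therefore non-zero for some connected, relatively compact open subset $\Omega\subset S$.

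Now $g_t=t^dg(t^{-w_x}x,t^{-w_y}y,t^{-w_z}z)$ is polynomial in $t$, and $g_0=h$. As $dh$ does not vanish on $S$, the set $\Omega$ is diffeomorphic to an open subset of $\{g_t=1\}$ for small $t\ne0$. This surface is $\C^2$, because $g$ is a variable. Since $H_c^2(\C^2,\Q)=0$, the cup product on $H^2_c(\Omega,\Q)$ vanishes, a contradiction.
\end{proof}

\begin{remark}\label{rem:char2}
In characteristic $2$, the triple $(x+(xz^2+y^2)^2,\ y+z(xz^2+y^2),\ z)$ is an automorphism. Its first component violates the conclusion of Proposition~\ref{prop:div} for $w=(2,1,0)$.
\end{remark}

\subsection{Homogeneous kernels that contain a variable}

\begin{lemma}\label{lem:types}
Let $w\ge0$ and let $A$ be a homogeneous kernel containing a homogeneous variable. After a homogeneous change of coordinates, one of the following holds.
\begin{enumerate}[label=\rm(\Alph*),leftmargin=*]
\item\label{tA} $A=\C[y,z]$.
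\item\label{tB} The elements of degree $0$ of $A$ are constant, $w_y,w_z>0$, and $\pi_A$ is a positive power of $z$. There are integers $j\ge1$ and $n\ge2$ with $w_x+jw_z=nw_y$ such that, for $v=(j,0,-1)$, each homogeneous $h\in A\setminus\{0\}$ satisfies
\[
 h^v=z^e(xz^j+y^n)^m
\]
for some $m\ge0$, where $z^e$ is the largest power of $z$ dividing $h$.
\item\label{tC} $w$ is proportional to $(n,1,0)$ with $n\ge2$, and $A=\C[z,\alpha x+\beta y^n]$ for coprime $\alpha,\beta\in\C[z]$ with $\alpha\notin\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $w_x=w_y=0$. Either $A=\C[x,y]$, or $A$ contains a multiple of $z$ and hence $z$. In the second case $\Delta$ has degree $0$ and restricts to $\C[x,y]$. By \ref{K3} we get \ref{tA}. From now on, $w$ has at most one zero entry.

Suppose that $A$ contains a non-constant element of degree $0$. We may assume $w_z=0$, and then $z\in A$. Write $A=\C[z,Q]$ as in \ref{K3}, with $Q(0,0,z)=0$. Then $Q$ is a homogeneous variable of $\C(z)[x,y]$. Up to exchanging $x$ and $y$, we have $Q=\alpha x+\beta y^n$ with $\alpha\ne0$ and $\alpha,\beta\in\C[z]$ coprime. We get \ref{tA} if $n=1$ or $\alpha\in\C$, and \ref{tC} otherwise.

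In the remaining case we may assume that $w_z>0$ and $A=\C[z,Q]$, with $Q$ homogeneous of positive degree. The derivation induced on $B/zB$ is non-zero and annihilates $Q(x,y,0)\ne0$. By \ref{K3}, we may assume $Q(x,y,0)=y^N$.

Consider the homogeneous substitutions $y\mapsto y+zp(x,z)$. If one of them makes $Q$ independent of $x$, we get \ref{tA}. Otherwise, choose one that maximises
\[
 j=\min\{\,l/i \mid x^iy^kz^l \text{ occurs in } Q,\ i>0\,\}>0 .
\]
The maximum exists because $l$ is bounded. For $v=(j,0,-1)$, the form $Q^v$ contains $y^N$ and involves $x$. It lies in a kernel together with $z$, and as an element of $\C(z)[x,y]$ it is homogeneous for the positive weights $(w_x+jw_z,w_y)$. By \ref{K3}, it is a power of a homogeneous variable $y^n+\lambda x^iz^{ij}$, where $\min(n,i)=1$. If $n=1$, taking this polynomial as the new $y$ increases $j$. So $n\ge2$, $i=1$, and $j$ is an integer. We rescale $x$ to get $\lambda=1$.

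As $\deg_vQ=0$ and $\deg_vz=-1$, the formula for $h^v$ follows. Finally, $\pi_A\in\C[z]$ is homogeneous. If it were constant, then $B=\C[z,Q,s]$ and $y^N$ would be a variable of $\C[x,y]$, whereas $N\ge2$.
\end{proof}

\subsection{Homogeneous kernels that contain no variable}
The next lemma is close to the list of relations in \cite[Theorem~1.4]{BV}.

\begin{lemma}\label{lem:small}
Let $w>0$ and let $A$ be a homogeneous kernel containing no homogeneous variable. Let $U\in A$ be a homogeneous prime with $\deg_wU\le|w|$. After a homogeneous change of coordinates, $U=xz+y^n$ with $n\ge2$. In particular, $\deg_wU=\frac{n}{n+1}|w|$.
\end{lemma}
\begin{proof}
By the observation after Lemma~\ref{lem:binomial}, $U$ involves all three coordinates in every homogeneous coordinate system. It has no linear term, as it is not a variable. We first show that $U$ has degree $1$ in some homogeneous coordinate.

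Suppose that the origin is an isolated singularity of $\{U=0\}$. This surface is then normal, and it carries a non-trivial additive group action. Such affine surfaces have only cyclic quotient singularities \cite{Mi81}. So the origin is of type $A_r$, and the quadratic part of $U$ has rank $\ge2$. After a linear homogeneous change, $U$ contains $xz$ with $w_x\ge w_z$, and does not contain $x^2$. Then $\deg_xU=1$.

Suppose that the singularity is not isolated. If the three weights are equal, then $U$ defines a singular plane cubic, and we move its singular point to $[1:0:0]$. Otherwise, let $w_x\ge w_y\ge w_z$ with $w_x>w_z$. Then $\deg_xU\le2$, and we may assume equality. The coefficient of $x^2$ has degree at most $w_y+w_z-w_x\le w_z$. If it is not constant, then $w_x=w_y$, and $\deg_wU=2w_x+w_z$ is not a multiple of $w_x$. This forces $z\mid U$, which is false. So we may write $U=x^2-c(y,z)$, where $c$ has a multiple prime factor. This factor has degree at most $w_x\le w_y+w_z$. It is thus a variable, and we take it to be $z$. Let $\lambda y^iz^j$ be the term of $c$ with the largest $i$, so that $i\ge1$ and $j\ge2$. By \ref{K4} for the weight $(i,2,0)$, the polynomial $x^2-\lambda y^iz^j$ lies in a kernel. Lemma~\ref{lem:binomial} gives $i=1$, that is, $\deg_yU=1$.

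We may now write $U=p(y,z)x+q(y,z)$ with $p\notin\C$. By \ref{K4}, $x$ and $p$ lie in a common kernel. This kernel does not contain both $y$ and $z$, so $p$ is a power of a homogeneous variable, say $p=z^j$. Then $q(y,0)=y^n$ with $n\ge2$. If $j\ge2$ and $\deg q(y,0)\ge2$, every locally nilpotent derivation on a surface $z^jx+q(y,z)=\lambda$ annihilates $z$ (see \cite{Po}, which extends \cite{ML}). This would give $z\in A$. So $j=1$, and a change of $x$ gives $U=xz+y^n$.
\end{proof}

\begin{lemma}\label{lem:novar}
Let $w\ge0$ and let $A$ be a homogeneous kernel containing no homogeneous variable. Then $A=\C[P,Q]$ with $P,Q$ homogeneous of degrees $0<p\le q$, and:
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item the product $\pi_0$ of the distinct prime factors of $\pi_A$ has degree $\ge p+q$;
\item $p\ge\frac23|w|$ and $q\ge|w|$, and $q>|w|$ if $w>0$.
\end{enumerate}
\end{lemma}
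\begin{proof}
As in the proof of Lemma~\ref{lem:types}, $w$ has at most one zero entry and the elements of degree $0$ of $A$ are constant. So the polynomial ring $A$ has homogeneous generators of positive degrees.

(1): Otherwise $\pi_0$ is constant, or is a single homogeneous prime of degree $<p+q$. Such a prime is a variable of $A$. By \ref{K2}, in both cases some homogeneous element of $A$ has general fibres isomorphic to $\A^2$. By Kaliman's theorem \cite{Ka}, it is a variable of $B$, a contradiction.

(2): Let first $w>0$. Lemma~\ref{lem:small} gives $p\ge\frac23|w|$. Suppose that $q\le|w|$, and write $P=xz+y^n$ with $w_x\ge w_z$. Then $w_x$ is the largest weight. By Lemma~\ref{lem:small}, $q$ is the sum of two entries of $w$.

If $w_x>w_z$, then $w_x>w_y$ and $q<2w_x$. So $Q=Q_1(y,z)x+Q_0(y,z)$ with $Q_1\notin\C$. By \ref{K4}, $xz$ and $xQ_1$ lie in one kernel, which is $\C[x,z]$. So $Q_1$ is a power of $z$, and $P,Q$ are algebraically dependent modulo $z$. Then $z$ divides a non-zero element of $A$, and $z\in A$, a contradiction.

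If $w_x=w_z$, then $p=q=2w_x$. Lemma~\ref{lem:small} applies to every member of the pencil spanned by $P$ and $Q$. It shows that each member defines a non-degenerate quadratic form in the coordinates of weight $w_x$. But every pencil of quadratic forms has a degenerate member.

Let now $w_x\ge w_y>w_z=0$. A homogeneous prime of $A$ of degree $<|w|$ is divisible neither by $x$ nor by $y$. So it is $\alpha x+\beta y^n$ with coprime $\alpha,\beta\in\C[z]$ and $w_x=nw_y$. As it is not a variable, $n\ge2$ and $\alpha\notin\C$. This gives $p\ge\frac23|w|$. Suppose that $q<|w|$, and write $P=\alpha_1x+\beta_1y^n$ and $Q=\alpha_2x+\beta_2y^n$. If $\alpha_1\beta_2-\alpha_2\beta_1$ had a root $z_0$, then $z-z_0$ would divide a non-zero element of $A$. So we may assume $\alpha_1\beta_2-\alpha_2\beta_1=1$. The fibre $\{P=\lambda,\,Q=\mu\}$ is then isomorphic to the plane curve $y^n=\mu\alpha_1(z)-\lambda\alpha_2(z)$. For general $\lambda,\mu$, this curve is $\A^1$ and the right-hand side has simple roots. Comparing Euler characteristics, there is exactly one root. So $\deg\alpha_i\le1$, and in some member of the pencil the coefficient of $x$ is constant, a contradiction.
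\end{proof}

\begin{proposition}\label{prop:kernel}
Let $f$ be a wild automorphism and let $w\ge0$. Assume that $\deg_wf\le\frac83|w|$, with strict inequality if $w$ has a zero entry. Then the leading forms of all elements of $V_f\setminus\{0\}$ lie in one homogeneous kernel that contains a homogeneous variable.
\end{proposition}
\begin{proof}
After a linear change at the target, the $f_i^w$ are linearly independent. They then span all leading forms of elements of $V_f$. If they were algebraically independent, they would generate $B$ and define a homogeneous change of coordinates. After this change $f$ would be triangular, and hence tame. So they are algebraically dependent. By \ref{K4}, any two of them lie in a homogeneous kernel. Kernels are algebraically closed in $B$, so all three lie in one homogeneous kernel $A$.

Suppose that $A$ is as in Lemma~\ref{lem:novar}. The $f_i^w$ are not constant, so they have positive degrees. Proposition~\ref{prop:div} gives $f_i^w=\pi_0H_i$ with $H_1,H_2,H_3\in A$ linearly independent. The elements of $A$ of degree $<\min(2p,q)$ lie in $\C+\C P$. Therefore
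\[
 \deg_wf\ \ge\ p+q+\min(2p,q)\ \ge\ \tfrac83|w| ,
\]
and the last inequality is strict if $w>0$. This contradicts the assumption.
\end{proof}

\section{Reduction at the source}\label{sec:source}

\subsection{Adapted polynomials}
Let $Q=\alpha x+\beta y^n$, where $n\ge2$ and $\alpha,\beta\in\C[z]$ are coprime with $\alpha\notin\C$. We denote by $\delta(g)$ and $\bar g$ the degree and the leading form of $g$ for the weight $(1,1/n,0)$.

\begin{definition}
A non-zero polynomial $g$ is \emph{adapted} (to $Q$) if $\bar g=cQ^m$ with $c\in\C[z]$ and $m\in\N$. In this case $m=\delta(g)=\deg_xg$.

An automorphism $f$ is \emph{in standard position} if its components are adapted to some such $Q$, and each component $f_i$ satisfies one of the following:
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item $\delta(f_i)\le2$;
\item $Q=xz+y^n$ and $\bar f_i=cQ^3$ with $\deg c\le4-n$.
\end{enumerate}
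\end{definition}

A variable with $\delta(g)=0$ is a polynomial of degree $1$ in $z$. For the other adapted variables we have the following.

\begin{lemma}\label{lem:propagate}
Let $g$ be a variable with $\bar g=cQ^m$ and $m\ge1$. Then $c$ vanishes at every root of $\alpha$, and all non-zero elements of a kernel containing $g$ are adapted. In particular, if $g$ is a component of an automorphism, then so are the adapted property and the other two components linked: they are adapted as well.
\end{lemma}
\begin{proof}
The ring $A=\C[z,Q]$ is the kernel of $\Delta=\alpha\partial_y-n\beta y^{n-1}\partial_x$. If $\alpha(z_0)=0$, then $\Delta$ vanishes at $(0,0,z_0)$, and hence so does $\pi_A\in\C[z]$. Proposition~\ref{prop:div} gives $c(z_0)=0$. So $c$ is not constant, and every kernel containing $\bar g$ contains $z$ and $Q$, and equals $A$. We conclude by \ref{K4}.
\end{proof}

\subsection{Existence of a standard position}

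\begin{lemma}\label{lem:slide}
Let $f$ be a wild automorphism, and let $g\in V_f$ contain every monomial that occurs in a component of $f$. Let $n\ge2$ and $1\le e\le4-n$. Let $w>0$ satisfy $w_x+w_z=nw_y$ and $w_z<w_y$, and assume that $g^w=z^e(xz+y^n)^3$. Then $f$ is in standard position after an affine change at the source.
\end{lemma}
\begin{proof}
Put $Q=xz+y^n$ and $v=(-1,0,1)$. We may assume $w_y=1$. Consider the weights $w(t)=(n-t,1,t)$ for $0\le t\le w_z<1$. Let $t$ be the smallest number in this interval such that $g$ has leading form $z^eQ^3$ for all parameters in $(t,w_z]$. The leading form $h=g^{w(t)}$ satisfies $h^v=z^eQ^3$, and $h\ne z^eQ^3$ if $t>0$. Moreover,
\[
 \deg_{w(t)}f=et+3n<2n+4\le\tfrac83(n+1)=\tfrac83|w(t)| .
\]
Let $A\ni h$ be the kernel given by Proposition~\ref{prop:kernel} for $w(t)$. By \ref{K4}, the $v$-leading forms of elements of $A$ lie in a kernel containing $z^eQ^3$, that is, in $\C[z,Q]$. Hence each homogeneous $U\in A\setminus\{0\}$ satisfies
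\begin{equation}\label{eq:back}
 U^v=z^bQ^r\quad\text{for some } b,r\in\N .
\end{equation}

Suppose that $t>0$, and let $o=(0,0,1)$. The form $U^v$ collects the terms $x^iy^kz^l$ of $U$ for which $ni+k$ is minimal, and this minimum is $nr$. So $U(o)\ne0$ if and only if $r=0$. The kernel $A$ is of type \ref{tA} or \ref{tB}, so $\pi_A$ is constant or a power of a homogeneous variable in $A$. Such a variable has smaller degree than $Q$, so it has $r=0$ and does not vanish at $o$. Consequently $\A^3\to\Spec A$ is smooth at $o$, and the image of $o$ is not fixed by $\C^*$. The closure of its orbit is the only invariant irreducible curve through this image, and it is smooth there. Thus exactly one homogeneous prime $U$ of $A$ vanishes at $o$, and $dU(o)\ne0$.

This prime contains a monomial $xz^l$ or $yz^l$, so $U^v=z^bQ$. The other prime factors of $h$ have $r=0$. Hence $U^3$ divides $h$, and $3b\le e\le2$ gives $b=0$. A monomial $x^iy^kz^l$ of $U-Q$ would have degree $n$ and satisfy $ni+k>n$. It would be divisible by $x^2$, $xy$ or $y^{n+1}$, all of which have degree $>n$. So $U=Q$.

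Therefore $h=Q^3W$ with $W\in A$ of degree $et$, where $W^v=z^e$ and $W\ne z^e$. This leaves $W=z^2+\lambda y$ or $W=z^2+\lambda x$, with $\lambda\ne0$. The general fibre of $(Q,W)$ is then $\C^*$, or a curve $y^n=p(z)$ where $p$ is a cubic with simple roots. Neither is a union of affine lines, which contradicts $Q,W\in A$.

So $t=0$. Up to scalars, the homogeneous variables for $(n,1,0)$ are $z+\lambda$, $y$ and $x+p(z)y^n$. Only the first satisfy \eqref{eq:back}, so $z\in A$. As in the proof of Lemma~\ref{lem:types}, $A=\C[z,Q']$ with $Q'=\alpha x+\beta y^n$, and $h=c(z)Q'^3$. From $h^v=z^eQ^3$ and $e\le2$ we get $\deg\alpha=1$, $\beta\in\C^*$ and $\deg c=e$. An affine change of $z$ and a scaling give $Q'=xz+y^n$. The components of $f$ are adapted to $Q'$. By the choice of $g$, they satisfy $\delta(f_i)\le3$, and in case of equality the coefficient of $Q'^3$ has degree $\le e$.
\end{proof}

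\begin{proposition}\label{prop:source}
Let $f$ be a wild automorphism of degree $\le8$. There is a tame automorphism $\tau$ such that $f\circ\tau$ is in standard position. If $\deg f\le4$, we may also require that all components of $f\circ\tau$ satisfy $\delta\le1$.
\end{proposition}
\begin{proof}
Put
\[
 \mu=\inf\frac{\deg_w(f\circ\tau)}{|w|},
\]
where $\tau$ is tame and $w\ge0$. This infimum is attained. For fixed $\tau$, this follows from linear programming. By Higman's lemma \cite{Hi}, in any infinite sequence of finite subsets $S_i\subset\N^3$ there are $i<j$ such that each element of $S_i$ is bounded componentwise by an element of $S_j$. Applied to the sets of exponents of the $f\circ\tau$, this excludes an infinite strictly decreasing sequence of minima.

\emph{Case $\mu<2$.} We may assume that $\mu$ is attained by $f$ and a weight $w$. Apply Proposition~\ref{prop:kernel} and Lemma~\ref{lem:types}. In type \ref{tA}, a small increase of $w_x$ preserves $\deg_wf$ and increases $|w|$. In type \ref{tB}, each $f_i^w$ is divisible by $z$ (Proposition~\ref{prop:div}). Replacing $w$ with $w+\varepsilon v$ then decreases $\deg_wf$ and does not decrease $|w|$. Both contradict minimality. So we are in type \ref{tC}. The components of $f$ are adapted, and
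\[
 \delta(f_i)\le\mu\,(1+1/n)\le\tfrac32\mu<3 .
\]
This argument also shows that $\mu$ is not attained at $w=(1,1,1)$. If the original automorphism has degree $\le4$, we are in the present case with $\mu<\frac43$, and so $\delta(f_i)\le1$.

\emph{Case $\mu\ge2$.} Put
\[
 s=\inf\bigl(\deg_w(f\circ\tau)-2|w|\bigr),
\]
where $\tau$ is tame and all entries of $w$ are $\ge1$. Then $0\le s\le 8-6=2$. As before, we may assume that $s$ is attained by $f$ and a weight $w$. Since $|w|\ge3$, we have $\deg_wf=2|w|+s\le\frac83|w|$. Apply again Proposition~\ref{prop:kernel} and Lemma~\ref{lem:types}. Type \ref{tA} contradicts minimality, so we are in type \ref{tB}. A general $g\in V_f$ contains all monomials occurring in $f$, and
\[
 (g^w)^v=z^e(xz^j+y^n)^m\quad\text{with } e\ge1 .
\]
Replacing $w$ with $w+\varepsilon v$ decreases $\deg_wf-2|w|$ by $\varepsilon(e+2(j-1))$. So this weight must have an entry $<1$, which means that $w_z=1$. The weight $w+\varepsilon(v+w)$ has all entries $\ge1$, so minimality gives $e+2(j-1)\le s\le2$. Thus $j=1$ and $e\le s$. Now $|w|=(n+1)w_y$, and
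\[
 s=e+\bigl((m-2)n-2\bigr)w_y .
\]
As $w_y\ge1$, we obtain $2\le(m-2)n\le4-e\le3$. Hence $m=3$ and $e\le4-n$. We conclude by Lemma~\ref{lem:slide}, applied to the weight $w+\varepsilon v$.
\end{proof}

\section{Reduction at the target}\label{sec:target}

\subsection{Automorphisms that fix $z$}

\begin{lemma}\label{lem:fixz}
Let $f=(f_1,f_2,z)$ be an automorphism in standard position. Then $\max_i\delta(f_i)\ge2$, and $f$ is tamely equivalent to an automorphism of the form \eqref{eq:family}.
\end{lemma}
\begin{proof}
Put $m_i=\delta(f_i)$. Then $m_1,m_2\ge1$, as $f_1,f_2\notin\C[z]$. If $m_1=m_2$, we run the Euclidean algorithm on the coefficients of $Q^{m_1}$, subtracting $\C[z]$-multiples of one component from the other, until one $m_i$ drops. By Lemma~\ref{lem:propagate}, $f$ stays in standard position. So we may assume $3\ge m_1>m_2\ge1$, which proves the first claim.

The total degree of $f_i$ in $x,y$ is $nm_i$. By Jung's theorem over $K=\C(z)$, one of these degrees divides the other, so $m_2=1$. Thus $u=f_2=ax+b$ with $a\in\C[z]\setminus\{0\}$ and $b\in\C[y,z]$. We have $K[f_1,u]=K[y,u]$, and the Jacobian of $f$ is constant. After scaling $f_1$, this gives
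\[
 f_1=\frac{y-c(u)}{a},\qquad c=c_0+c_1T+c_2T^2+c_3T^3\in K[T],\quad \deg c=m_1 .
\]
Since $c(u)\in B=\C[z][f_1,u]$, all $c_i$ lie in $\C[z]$. Moreover, $c(b)\equiv y\pmod a$.

Suppose that $m_1=3$, so that $Q=xz+y^n$. By Lemma~\ref{lem:propagate}, $\bar u=zpQ$ with $p\in\C[z]$, and $a=z^2p$. Modulo $z$, the relation $c(b)\equiv y$ shows that $c$ and $b$ have degree $1$ in $T$ and $y$, respectively. So $z$ divides $c_2$ and $c_3$. Now $\bar f_1=-zc_3p^2Q^3$, and the bound $\deg(zc_3p^2)\le4-n$ forces $n=2$ and $c_3\in\C^*z$. Then $b=b_0+b_1y+b_2y^2$ with $b_i\in\C[z]$, where $z\mid b_2$ and $z\nmid b_1$. Modulo $z^2$, the coefficient of $y^3$ in $c(b)$ is $c_3b_1^3\ne0$, a contradiction.

So $c_3=0$. The change $y\mapsto y+c_0$ at the source gives the form \eqref{eq:family}.
\end{proof}

\subsection{Relations between the leading forms}
We repeatedly use the following estimate. If $(X,Y,Z)$ is an automorphism, then $\partial/\partial X$ is a scalar multiple of the Jacobian derivation $\mathrm{Jac}(\,\cdot\,,Y,Z)$. The sum of the weights defining $\delta$ is $1+1/n$, so
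\begin{equation}\label{eq:jac}
 \delta(\partial g/\partial X)<\delta(g)+\delta(Y)+\delta(Z)-1\qquad\text{for all } g\in B\setminus\{0\}.
\end{equation}
Call an automorphism in standard position \emph{reduced} if all $\delta(f_i)\ge1$ and no $\bar f_i$ is a polynomial in the other two. We shall prove that there are no reduced automorphisms. The degree bound in the next proof follows \cite[\S4]{BV}.

\begin{lemma}\label{lem:relation}
Let $f$ be reduced. A tame change at the target gives an automorphism $(X,Y,Z)$ with adapted components and the same degrees up to order, such that the relations between $\bar X,\bar Y,\bar Z$ are generated by $\bar X\bar Z=\bar Y^r$ and
\[
 (\delta(X),\delta(Y),\delta(Z);r)\in\{(3,2,1;2),\ (2,2,2;2),\ (3,2,3;3)\}.
\]
\end{lemma}
\begin{proof}
Write $\bar f_i=c_iQ^{m_i}$, with $1\le m_1\le m_2\le m_3\le3$. One $m_i$ divides another $m_j$. If $\bar f_i$ and $\bar f_j$ were algebraically dependent, then $\bar f_j$ would be a scalar multiple of a power of $\bar f_i$. So $\C[\bar f_1,\bar f_2,\bar f_3]\subset\C[z,Q]$ has dimension $2$. The ideal of relations is generated by a prime $R\in\C[T_1,T_2,T_3]$, homogeneous for the weight $m=(m_1,m_2,m_3)$. It has no linear term, as $f$ is reduced.

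Write $z=G(f_1,f_2,f_3)$, and let $R^k$ be the largest power of $R$ dividing the $m$-leading form of $G$. As $\delta(z)=0<\deg_mG$, we have $k\ge1$. Choose $i$ such that $T_i$ occurs in $R$. The $k$-th derivative of this leading form with respect to $T_i$ is not divisible by $R$. Hence $\delta(\partial^kz/\partial f_i^k)=\deg_mG-km_i$. By \eqref{eq:jac}, we get $k\deg_mR\le\deg_mG<k(|m|-1)$, so
\[
 \deg_mR\le m_1+m_2+m_3-2 .
\]

If $m_1=1$, then $R$ contains a monomial in $T_2,T_3$ alone, so $2m_2\le\deg_mR\le m_2+m_3-1$. Also $R$ involves $T_3$, since otherwise it would be $T_2-\lambda T_1^{m_2}$. So $\deg_mR\ge m_3+1$. These inequalities give $m=(1,2,3)$ and $\deg_mR=4$. Thus $R=T_1(\lambda T_3+\lambda'T_1T_2+\lambda''T_1^3)-T_2^2$ with $\lambda\ne0$, which is the first case.

If $m=(2,2,2)$, then $R$ is a non-degenerate quadratic form, which is the second case. If $m=(2,2,3)$, then $R$ is a quadratic form in $T_1,T_2$ or is divisible by $T_3$, so it is not prime.

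If $m_2=3$, then $Q=xz+y^n$. By Lemma~\ref{lem:propagate}, $c_i\in\C z+\C z^2$ whenever $m_i=3$. These $c_i$ are linearly independent, so $m=(2,3,3)$. Then $R=q(T_2,T_3)-T_1^3$ for a non-zero quadratic form $q$. If $q$ were a square, then $c_1^3$ would be the square of a polynomial of degree $1$ or $2$, which is impossible. So $q$ is non-degenerate, which is the third case.
\end{proof}

\begin{proposition}\label{prop:target}
No automorphism in standard position is reduced.
\end{proposition}
\begin{proof}
Otherwise, let $(X,Y,Z)$ be as in Lemma~\ref{lem:relation}, and put $C=\C[\bar X,\bar Y,\bar Z]$. Consider the polynomials $\Psi=XZ-Y^r+L$, where $L$ is a combination of monomials in $X,Y,Z$ with $\delta<2r$. Choose one for which $e=\delta(\Psi)$ is minimal. Then $e<2r$ and $\bar\Psi\notin C$.

In each of the three cases, we can add terms of lower degree to $X$ and $Z$ so that $\Psi=XZ-p(Y)$ with $\deg p=r$. The locally nilpotent derivation $D=Z\partial_Y+p'(Y)\partial_X$ annihilates $Z$ and $\Psi$. So $\Psi$ is adapted, and $e$ is an integer. As $\Psi$ is irreducible and has a critical point, it does not lie in $\C[z]$. Hence $e\ge1$.

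Write $z=\sum_iG_i\Psi^i$, where each $G_i$ is a combination of monomials in $X,Y,Z$ not divisible by $XZ$. The leading forms of these monomials form a basis of $C$. So $\bar G_i\in C$, and no monomial of $G_i$ has larger degree than $G_i$. Put
\[
 N=\max_i\delta(G_i\Psi^i)>0,\qquad H=\sum_{\delta(G_i\Psi^i)=N}\bar G_iT^i\in C[T].
\]
Since $\delta(z)=0$, the element $\bar\Psi$ is a root of $H$, say of multiplicity $k\ge1$. As $\partial\Psi/\partial X=Z$, we have
\[
 \frac{\partial^kz}{\partial X^k}=Z^k\sum_{i\ge k}\frac{i!}{(i-k)!}\,G_i\Psi^{i-k}+(\text{terms in which some $G_i$ is differentiated}).
\]
The first part has leading form $\bar Z^kH^{(k)}(\bar\Psi)$ and degree $N+k(\delta(Z)-e)$. The other terms have smaller degree, because $-\delta(X)<\delta(Z)-e$. With $\delta(Y)=2$, inequality \eqref{eq:jac} gives
\begin{equation}\label{eq:N}
 N<k(e+1).
\end{equation}
In particular $\deg_TH\le N/e<2k$, so $\bar\Psi\in\Frac C$.

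Embed $C$ into a polynomial ring $\C[\xi,\eta]$ by $\bar X=\xi^r$, $\bar Y=\xi\eta$, $\bar Z=\eta^r$. The degrees of $(\xi,\eta)$ are $(\frac32,\frac12)$ in the first case of Lemma~\ref{lem:relation}, and $(1,1)$ in the other two. Write $\bar\Psi=\theta_1/\theta_0$ with coprime $\theta_0,\theta_1\in\C[\xi,\eta]$. As $C$ is normal and $\bar\Psi\notin C$, the polynomial $\theta_0$ is not constant. If we give $T$ the degree $e$, then $H$ is homogeneous of degree $N$, and it is divisible by $(\theta_0T-\theta_1)^k$. By \eqref{eq:N}, $\theta_0$ has degree $<1$.

So we are in the first case, and $\theta_0=\eta$. The polynomial $\theta_1$ is homogeneous of degree $e+\frac12\le\frac72$ and contains a power of $\xi$. This forces $e=1$ and $\theta_1=\lambda\xi+\lambda'\eta^3$ with $\lambda\ne0$. In other words,
\[
 \bar Z\bar\Psi=\lambda\bar Y+\lambda'\bar Z^2 .
\]
Put $\psi=(\lambda'Z-\Psi)/\lambda\in\ker D$. Applying $\exp(\psi D)$ to $(X,Y,Z)$, we obtain an automorphism $(X',Y',Z)$ with
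\[
 Y'=Y+\psi Z,\qquad X'Z=\Psi+p(Y').
\]
Its components are adapted by Lemma~\ref{lem:propagate}. We have $\delta(Y')<2$, so $\delta(Y')\le1$, and then $\delta(X')\le1$. By Lemma~\ref{lem:relation}, $(X',Y',Z)$ is not reduced. So, after an affine change at the target, one component is $z$ and the other two are adapted with $\delta\le1$. This contradicts Lemma~\ref{lem:fixz}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be wild of degree $\le8$. By Proposition~\ref{prop:source}, we may assume that $f$ is in standard position. Suppose that all $\delta(f_i)\ge1$. By Proposition~\ref{prop:target}, we can lower the degree $\delta$ of one component by subtracting a polynomial in the other two. The new component is adapted by Lemma~\ref{lem:propagate}, so $f$ stays in standard position. After finitely many steps, some component has $\delta=0$, and we may assume $f_3=z$. Lemma~\ref{lem:fixz} now gives the form \eqref{eq:family}.

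If the original degree is $\le4$, then all components have $\delta\le1$ throughout. This contradicts Lemma~\ref{lem:fixz}, so there is no wild automorphism of degree $\le4$.
\end{proof}

\begin{corollary}\label{cor:stable}
Every automorphism of $\A^3$ of degree $\le8$ becomes tame after adding finitely many fixed coordinates.
\end{corollary}
\begin{proof}
The automorphisms \eqref{eq:family} are automorphisms of the plane over $\k[z]$. All automorphisms of the plane over a regular ring are stably tame \cite{BEW}.
\end{proof}

\begin{corollary}\label{cor:charp}
There is an integer $p_0$ such that Theorem~\ref{thm:main} holds over every algebraically closed field of characteristic $\ge p_0$.
\end{corollary}
\begin{proof}
Suppose that there are counterexamples in infinitely many characteristics. Their inverses have degree $\le64$, by the classical bound $\deg f^{-1}\le(\deg f)^2$. So they define an automorphism of degree $\le8$ over a non-principal ultraproduct of the fields, which is algebraically closed of characteristic zero. The decomposition given by Theorem~\ref{thm:main} involves finitely many coefficients, equations and inequations. By \L o\'s's theorem, it exists for infinitely many of the counterexamples, a contradiction.
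\end{proof}

\section{An automorphism of degree $9$}\label{sec:nine}

\subsection{Adapted variables are wild}
A variable is \emph{tame} if it is a component of a tame automorphism. The next lemma is in the spirit of the theorem of Umirbaev and Yu \cite{UY}, by which the first two components of $\nu$ are not tame.

\begin{lemma}\label{lem:wildvar}
An adapted variable $g$ with $\delta(g)\ge1$ is not tame.
\end{lemma}
\begin{proof}
Suppose that $g$ is a component of a tame automorphism. All components of this automorphism are adapted. It is joined to the identity by a chain of tame automorphisms in which neighbours differ in only one component. By Lemma~\ref{lem:propagate}, if all components of one term are adapted with $\delta\ge1$, then all components of the next term are adapted. But $y$ is not adapted. So some term has adapted components, one of which has $\delta=0$. We obtain a tame automorphism $(f_1,f_2,z)$ with $f_1,f_2$ adapted.

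By \cite{SU}, a tame automorphism that fixes $z$ is tame over $\C[z]$. So $(f_1,f_2,z)$ is joined to the identity by such a chain in which the third component is always $z$. The first two components then never lie in $\C[z]$. By Lemma~\ref{lem:propagate}, they stay adapted along the whole chain, a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:sharp}}
We now take $Q=\Phi=xz-y^2$. The monomials $x^iy^jz^l\Phi^k$ with $j\le1$ form a basis of $B$. Using this basis, define $d_1$ and $d_2$ by giving $(x,y,z,\Phi)$ the weights $(2,1,0,1)$ and $(0,1,2,1)$, respectively. For both weights, the relation $xz-y^2-\Phi$ has the prime leading form $xz-y^2$. So $d_1$ and $d_2$ are degree functions, with graded ring
\[
 G=\C[x,y,z,T]/(xz-y^2)=\C[\xi^2,\xi\eta,\eta^2,T]\subset\C[\xi,\eta,T].
\]
Here $T$ is the class of $\Phi$, and $(x,y,z)=(\xi^2,\xi\eta,\eta^2)$. The basis corresponds to the monomials $\xi^i\eta^lT^k$ with $i+l$ even, for which $d_1=i+k$ and $d_2=l+k$.

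\begin{lemma}\label{lem:pingpong}
Let $g$ be a variable with $d_1(g)\ge d_2(g)$. Then $g\circ\nu$ is not a tame variable.
\end{lemma}
\begin{proof}
Put $m=d_1(g)\ge1$, and let $h\in G$ be the $d_1$-leading form of $g$. As $d_2(g)\le m$, every monomial $\xi^i\eta^lT^{m-i}$ of $h$ satisfies $l\le i$. Equivalently, $h$ has degree $\le0$ for the weight $(-1,1,0)$ on $(\xi,\eta,T)$.

Suppose that $\xi-\eta T$ divides $h$. This factor has degree $1$ for that weight, so the cofactor has negative degree and is divisible by $\xi$. Thus $x-yT=\xi(\xi-\eta T)$ divides $h$ in $G$. By \ref{K4}, $h$ is annihilated by a non-zero locally nilpotent derivation of $G$. Its kernel is factorially closed, so it contains $x-yT$. It also contains $x$, which divides $(x-yT)^2$. Hence it contains $x$, $y$ and $T$, which are algebraically independent. This is impossible.

Therefore $h(\eta T,\eta,T)=c(\eta^2)T^m$ with $c\ne0$. Composition with $\nu$ fixes $\Phi$, preserves $d_1$, and acts on $G$ by $\xi\mapsto\xi+\eta T$. So $g\circ\nu$ is the sum of $c(z)\Phi^m$ and of a combination of monomials $x^iy^jz^l\Phi^k$ with $2i+j+k\le m$ and $k<m$. These monomials have $\delta=i+j/2+k<m$. Hence $g\circ\nu$ is adapted with $\delta=m$, and Lemma~\ref{lem:wildvar} applies.
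\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Both $\nu$ and $\iota$ fix $\Phi$. So the components of $\nu\circ\iota\circ\nu$ have highest homogeneous parts $z\Phi^4$, $z\Phi^3$ and $z\Phi^2$, of degrees $9$, $7$ and $5$.

Suppose that the third component of $\sigma\circ\nu\circ\iota\circ\nu\circ\tau$ is $z$, with $\sigma,\tau$ tame. Then $\sigma\circ\nu\circ\iota$ and $\tau^{-1}\circ\nu^{-1}$ have the same third component $g$. Thus $g\circ\nu$ and $g\circ\iota\circ\nu^{-1}$ are tame variables.

For $\kappa=(x,-y,z)$ we have $\nu^{-1}=\kappa\circ\nu\circ\kappa$. So $g'\circ\nu$ is a tame variable too, where $g'=g\circ\iota\circ\kappa=g(z,-y,x)$. Now $d_1(g')=d_2(g)$ and $d_2(g')=d_1(g)$. Hence Lemma~\ref{lem:pingpong} applies to $g$ or to $g'$, a contradiction.
\end{proof}

\end{document}
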